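\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bE}{{\mathbf E}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Ding-Iohara algebras of subexponential growth\\ and their ordinary modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we classify the Ding-Iohara algebras of subexponential growth, in every rank, assuming that each diagonal structure function has a zero which is not a root of unity. They are the algebras given by deformed Cartan matrices of finite or affine type, such as quantum affine and quantum toroidal algebras. Furthermore, we prove that none of the others has an $\N$-graded module with finite-dimensional homogeneous subspaces at a level which is not a root of unity. In rank one, such a module exists for exactly four families of structure functions: those of $A_1^{(1)}$, $A_2^{(2)}$ and quantum toroidal $\mathfrak{gl}_1$, and one further one-parameter family.
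\end{abstract}

\section{Introduction}

This paper concerns the Ding-Iohara algebra attached to a matrix $g=(g_{ij}(x))_{i,j\in I}$ of rational functions with $g_{ij}(x)g_{ji}(1/x)=1$. At level $\gamma\in\C^{\times}$, it is generated by the coefficients of
$$E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\quad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},\quad \psi^{\pm}_i(z)=\sum_{k\ge0}\psi^{\pm}_{i,k}z^{\mp k},$$
with $\psi^{\pm}_{i,0}$ invertible. With $x=w/z$, the relations are
\begin{align}
&\psi_i^{\pm}(z)E_j(w)=g_{ij}(x)E_j(w)\psi_i^{\pm}(z),\label{r1}\\
&\psi_i^{\pm}(z)F_j(w)=g_{ij}(\gamma^{\pm1}x)^{-1}F_j(w)\psi_i^{\pm}(z),\label{r2}\\
&[E_i(z),F_j(w)]=\delta_{ij}\left(\delta(\gamma x)\psi_i^+(z)-\delta(x/\gamma)\psi_i^-(z)\right),\label{r3}\\
&p(x)E_i(z)E_j(w)=(pg_{ij})(x)E_j(w)E_i(z),\label{r4}\\
&p(x)F_i(z)F_j(w)=(p/g_{ij})(x)F_j(w)F_i(z),\label{r5}\\
&[\psi^{\pm}_i(z),\psi_j^{\pm}(w)]=0,\quad
g_{ij}(\gamma^2x)\psi_i^+(z)\psi_j^-(w)=g_{ij}(x)\psi_j^-(w)\psi_i^+(z).\label{r6}
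\end{align}
Here $p$ is a nonzero polynomial clearing the denominators of all $g_{ij}^{\pm1}$. Rational functions are expanded in powers of $x^{\pm1}$ in (\ref{r1}) and (\ref{r2}), and in powers of $x$ in (\ref{r6}).

Ding and Iohara \cite{DI} observed that Drinfeld's coproduct makes sense for arbitrary structure functions, and they posed the problem of the representation theory of the resulting algebras. Li, Tan and Wang \cite{LTW} took up this problem for a level zero version in rank one. They identified restricted modules with $\phi$-coordinated modules for a quantum vertex algebra, and they studied the irreducible $\N$-graded ones.

In vertex algebra theory, the central objects are the $\N$-graded modules with finite-dimensional homogeneous subspaces, since these have characters. We call them \emph{ordinary}. They are known for quantum affine algebras (see \cite{FJ}, \cite{J}) and for quantum toroidal $\mathfrak{gl}_1$ (see \cite{M}, \cite{FHHSY}). It is natural to ask which other functions $g$ have them. The main results of this paper show that there are very few.

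We measure the size of the algebra by a sequence $G(n)$, which equals $1$ for $U_q(\widehat{\mathfrak{sl}}_2)$ and counts plane partitions for generic quantum toroidal $\mathfrak{gl}_1$. Assume that $g$ is indecomposable, finite and nonzero at $0$, and that each $g_{ii}$ has a zero which is not a root of unity. We prove the following.
\begin{itemize}
\item If $g$ comes from a deformed Cartan matrix of finite or affine type, then $\log G(n)=O(n^{2/3})$. In all other cases $G(n)$ grows exponentially (Theorem \ref{main1}).
\item In the exponential case there is no ordinary module at any level $\gamma$ which is not a root of unity, whatever Serre relations are or are not imposed (Theorem \ref{main2}).
\item In rank one, an ordinary module exists at some such level if and only if $g(x)=-\prod_{c\in Q}(x-c)/(1-cx)$, where $Q$ is one of
$$\{q\},\quad \{q,q^{-2}\},\quad \{q_1,q_2,q_3\}\ \mbox{ with }q_1q_2q_3=1,\quad \{q,-q,q^{-2}\}$$
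(Theorem \ref{main3}).
\end{itemize}
The first three families belong to $A_1^{(1)}$, $A_2^{(2)}$ and quantum toroidal $\mathfrak{gl}_1$. We have not met the fourth in the literature. Note that no Cartan matrix is assumed at the outset; it is forced by the growth condition. We do not treat the case where all zeros of some $g_{ii}$ are roots of unity, and we construct ordinary modules only in rank one.

The models for these results are Kac's classification of graded Lie algebras of finite growth \cite{K1} and Rosso's characterization of quantum groups by growth \cite{R}, where the structure functions are constants. We use the shuffle algebras of Feigin and Odesskii \cite{FO} and Negu\c t's theory of slopes (see \cite{N1}, \cite{N2}, \cite{N3}). The deformed Cartan matrices which arise are, apart from diagonal terms and roots of unity, those of Kimura and Pestun \cite{KP} (see also \cite{FuMu}). Our lower bound is in the spirit of the Frenkel-Mukhin algorithm \cite{FM}, and our upper bound adapts the filtration of Feigin and Stoyanovsky \cite{FS}. The use of factorization in Section 5 is related to an argument of Kontsevich and Soibelman \cite{KS}.

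The sections are arranged as follows. Section 2 contains the definitions and the slope decomposition. In Section 3, we obtain a combinatorial criterion for exponential growth. In Section 4, we classify the structure functions of subexponential growth. In Section 5, we study ordinary modules.

\section{Preliminaries}

In this section, we fix notation and define the growth of $g$.

Throughout, $I$ is a finite set and each $g_{ij}$ is finite and nonzero at $0$, hence also at $\infty$. Note that $g_{ii}(1)^2=g_{ii}(-1)^2=1$. We call $g$ \emph{admissible} if the graph joining $i$ and $j$ when $g_{ij}$ is nonconstant is connected, and each $g_{ii}$ has a zero which is not a root of unity. Fix a homomorphism $\ell:\C^{\times}\to\R$ whose kernel is the group of roots of unity.

\begin{definition}
An \emph{ordinary module of level $\gamma$} for $g$ is a space $W=\bigoplus_{n\in\N}W_n$, with $W_0\neq0$ and all $\dim W_n<\infty$, equipped with operators $E_{i,k},F_{i,k}$ of degree $-k$ and $\psi^{\pm}_{i,k}$ of degree $\mp k$, such that the $\psi^\pm_{i,0}$ are invertible and (\ref{r1})--(\ref{r6}) hold for some $p$.
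\end{definition}

We view divisors as elements $C=\sum C(c)[c]$ of the group ring $\Z[\C^{\times}]$. Write $|C|=\sum C(c)$ and $\bar C=\sum C(c)[c^{-1}]$. The divisor $D_{ij}$ of $g_{ij}$ satisfies $|D_{ij}|=0$ and $D_{ji}=-\bar D_{ij}$.

\begin{definition}\label{cartan}
An admissible $g$ is of \emph{Cartan type} if $g_{ii}(1)=-1$ for all $i$, and there are $s_i\in\C^{\times}$, not roots of unity, and effective divisors $C_{ij}$, with $C_{ii}$ disjoint from $s_i^{\Z}$, such that
\begin{equation}\label{ct}
D_{ij}=(1-[s_i])C_{ij}+\delta_{ij}([s_i]-[s_i^{-1}]).
\end{equation}
Set $a_{ij}=2\delta_{ij}-|C_{ij}|$ and $\ell_i=|\ell(s_i)|$. We say that $g$ is of \emph{finite or affine type} if these data can be chosen with $(\ell_ia_{ij})$ positive semidefinite.
\end{definition}

From (\ref{ct}) we get
\begin{equation}\label{sym}
(1-[s_i])C_{ij}=([s_j^{-1}]-1)\bar C_{ji},\qquad s_i^{a_{ij}}=g_{ij}(0)g_{ji}(0)=s_j^{a_{ji}}.
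\end{equation}
So the numbers $\ell(s_i)$ have a common sign and $(\ell_ia_{ij})$ is symmetric. Moreover, $C_{ii}$ is invariant under $c\mapsto 1/(s_ic)$, and
\begin{equation}\label{gii}
g_{ii}(x)=-\frac{x-s_i}{1-s_ix}\prod_{c\in C_{ii}}\frac{x-c}{1-cx}.
\end{equation}
For example, Drinfeld's functions $(q^{d_ia_{ij}}-x)/(1-q^{d_ia_{ij}}x)$, for an indecomposable symmetrizable generalized Cartan matrix $(a_{ij})$ and $q$ not a root of unity, are of Cartan type with $s_i=q^{2d_i}$.

Next, we recall the shuffle algebra. Choose rational functions $\zeta_{ij}$, finite and nonzero at $0$ and $\infty$, with $g_{ij}(x)=\zeta_{ji}(1/x)/\zeta_{ij}(x)$. For $i=j$ one can take $u(x)+g_{ii}(1/x)u(1/x)$, where $u=(1+cx)/(1+x)$ with $c$ generic. For variables $z_a$ with colors $i_a\in I$, write
$$\zeta(a,b)=\zeta_{i_ai_b}(z_b/z_a),\qquad g(a,b)=g_{i_ai_b}(z_b/z_a)=\zeta(b,a)/\zeta(a,b).$$
For $\bn\in\N^I$, let $\V_{\bn}$ consist of the rational functions in $n_i$ variables of color $i$ $(i\in I)$ which are symmetric in each color and whose denominators are products of factors $z_a$ and $z_a-cz_b$. We call $\bn$ the \emph{weight} and $|\bn|=\sum n_i$ the \emph{size}. The space $\V=\bigoplus\V_{\bn}$ is also graded by degree. It is an algebra under
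$$R*R'=\sum_{A\sqcup B}R(z_A)R'(z_B)\prod_{a\in A,\,b\in B}\zeta(a,b).$$
Let $T$ be the free algebra on symbols $f_{i,k}$ $(i\in I,\ k\in\Z)$. Let $\rho:T\to\V$ be the homomorphism sending $f_{i,k}$ to $z^k$ of color $i$, and put $S=\rho(T)$. This is the half of the Ding-Iohara algebra with all Serre relations imposed (see \cite{N1}). We identify $f_{i_1,k_1}\cdots f_{i_n,k_n}$ with the monomial $z_1^{k_1}\cdots z_n^{k_n}$ on the word $i_1\cdots i_n$. Thus $T$ is spanned by Laurent polynomials $h$ on words.

For $R\in\V$, let $\Delta(R)$ be the sum, over the splittings of the weight, of the expansions of $R(z_A,z_B)/\prod_{a\in A,b\in B}\zeta(a,b)$ in $|z_A|\ll|z_B|$. Here $z_A$ goes into the first tensor factor. For $h\in T$, let $\Delta(h)$ be the expansion in the same region of
\begin{equation}\label{cop}
\sum_{A\sqcup B=\{1,\dots,n\}}h\prod_{a\in A,\ b\in B,\ b<a}g(a,b).
\end{equation}
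It follows from the definitions that $\Delta$ is coassociative and commutes with $\rho$. Furthermore, $\Delta(YZ)$ is $\Delta(Y)\Delta(Z)$ multiplied by the factors $g(a,b)$ with $a$ in the first tensor factor of $\Delta(Z)$ and $b$ in the second tensor factor of $\Delta(Y)$. Each such factor is a nonzero constant plus terms which move degree from the second tensor factor to the first.

Fix $\theta\in\R_{>0}^I$; unless stated otherwise, $\theta=(1,\dots,1)$. The \emph{slope} of weight $\bn\ne0$ and degree $d$ is $d/(\theta\cdot\bn)$. Let $H$ be $T$, $S$ or $\V$. Let $H_{\le\mu}$ be spanned by the homogeneous $X$ such that all second factors of $\Delta(X)$ of nonzero weight have slope $\le\mu$. Define $H_{<\mu}$ likewise, and define $H_{\ge\mu}$ and $H_{>\mu}$ using first factors. These are subalgebras, by the product rule above. Put $H_\mu=H_{\le\mu}\cap H_{\ge\mu}$, and define $H_{\mathcal J}$ for any interval $\mathcal J$ by the corresponding conditions.

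The following is due to Negu\c t for $H=S$ (see \cite{N2}, \cite{N3}). We repeat his argument, as we also need it for $T$ and $\V$.

\begin{prop}\label{slope}
Multiplication in decreasing order of $\mu$ gives a linear isomorphism $\bigotimes_{\mu\in\mathcal J}H_\mu\to H_{\mathcal J}$. In particular, $\rho(T_\mu)=S_\mu$.
\end{prop}

\begin{proof}
Let $K$ be $H$, or $H_{\ge\nu}$ with $\nu\le\mu$, or $H_{>\nu}$ with $\nu<\mu$. We claim that $H_\mu\otimes(H_{<\mu}\cap K)\to H_{\le\mu}\cap K$ is bijective. For $X\in H_{\le\mu}\cap K$, let $\Delta_m(X)$ be the part of $\Delta(X)$ whose second factor has size $m$ and slope $\mu$, with $\Delta_0(X)=X\otimes1$. If $m$ is maximal with $\Delta_m(X)\ne0$, coassociativity gives $\Delta_m(X)\in(H_{<\mu}\cap K)\otimes H_\mu$. Conversely, let $Y\in H_\mu$ have size $m$ and let $Z\in H_{<\mu}$. Then $\Delta_{m'}(YZ)=0$ for $m'>m$, and $\Delta_m(YZ)$ is $Z\otimes Y$ times a nonzero constant depending only on the weights. The claim follows by induction on $m$.

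A nonzero homogeneous element of nonzero weight lies in $H_{\le\mu}$ for a least $\mu$. In a fixed weight and degree, these values of $\mu$ form a discrete set which is bounded below. Induction on the size and on $\mu$ completes the proof.
\end{proof}

\begin{definition}
For $r\ge1$, set $B^{(r)}=S_{[0,r)}$. It consists of the $R\in S$ such that, when any $k\geq 1$ of the variables are rescaled together, $R$ has order $\ge0$ at $0$ and degree $<rk$ at $\infty$. Set
$$G(n)=\sum_{|\bn|=n}\dim B^{(1)}_{\bn}.$$
We say that $g$ has \emph{subexponential growth} if $\limsup G(n)^{1/n}\le1$, and \emph{exponential growth} otherwise.
\end{definition}

The elements of $S_{\bn}$ have a common denominator, so $G(n)<\infty$. Another choice $\zeta'$ multiplies $S_{\bn}$ by the symmetric function $\prod_{a<b}\zeta'(a,b)/\zeta(a,b)$, so $G$ depends only on $g$. Multiplication by $\prod z_a$ maps $S_\mu$ isomorphically onto $S_{\mu+1}$. Hence the Hilbert series of $B^{(r)}$ with respect to size is $(\sum G(n)t^n)^r$.

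\section{The spaces $L(P)$ and exponential growth}

In this section, we bound $G$ from below in terms of the zeros and poles of $g$.

Put $M=S_{\ge0}$, and let $M_+$ be its part of nonzero weight. Let $P=(P_i)_{i\in I}$ be monic polynomials of the same degree $r\geq 1$. Multiplication by $\prod_aP_{i_a}(z_a)$ is an algebra endomorphism $\sigma_P$ of $M$. Set
$$J=\sigma_P(M_+)*M,\qquad L(P)=M/J.$$

\begin{lem}\label{basis}
The natural map $B^{(r)}\to L(P)$ is bijective.
\end{lem}

\begin{proof}
Consider the map $M\otimes B^{(r)}\to M$, $X\otimes Y\mapsto\sigma_P(X)*Y$. For $P_i=z^r$ it is bijective by Proposition \ref{slope}, as $\sigma_P(M)=S_{\ge r}$. For general $P$ it differs from this map by terms of lower degree, so it is again bijective. It carries $M_+\otimes B^{(r)}$ onto $J$.
\end{proof}

Call the elements of $I\times\C^{\times}$ \emph{vertices}, and define an antisymmetric function
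$$\beta((i,c),(j,c'))=D_{ij}(c'/c).$$
For $y=(i,c)$, let $\ord_yP$ be the order of $P_i$ at $c$.

\begin{prop}\label{res}
Let $y_1,\dots,y_N$ be distinct vertices and $m_1,\dots,m_N$ positive integers. Assume that
$$\lambda_j:=\ord_{y_j}P+\sum_{l<j}\beta(y_l,y_j)m_l>0\quad\mbox{for all }j.$$
Then the part of $L(P)$ of size $\sum m_j$ has dimension at least $\prod N_j$. Here, with $i$ the color of $y_j$, we put $N_j=\binom{\lambda_j}{m_j}$ if $g_{ii}(1)=-1$, and $N_j=\binom{\lambda_j+m_j-1}{m_j}$ if $g_{ii}(1)=1$.
\end{prop}

\begin{proof}
Take variables $z_1,\dots,z_n$ in consecutive blocks, the $j$th block consisting of $m_j$ variables attached to $y_j$. Let $(i_a,c_a)$ be the vertex of $z_a$, and put $\tau_a=z_a-c_a$. For a polynomial $\varphi$, define
$$I_\varphi(R)=\oint\frac{\varphi\,R\ d\tau_1\cdots d\tau_n}{\prod_aP_{i_a}(z_a)\prod_{a<b}\zeta(b,a)},$$
over circles with $|\tau_1|\ll\dots\ll|\tau_n|\ll1$. For $R=\rho(h)$, the integrand is a sum, over the orderings $\prec$ of the variables compatible with the word of $h$, of
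\begin{equation}\label{term}
\frac{\varphi\,h(z_\prec)}{\prod_aP_{i_a}(z_a)}\prod_{a<b,\ a\prec b}g(b,a).
\end{equation}
Suppose that $h$ is divisible by $P$ in its first variable, and let $z_a$ be $\prec$-first. The only factors $g$ involving $z_a$ are the $g(b,a)$ with $b>a$, and their poles lie outside the $\tau_a$-circle. So (\ref{term}) integrates to zero. Thus $I_\varphi$ vanishes on $J$.

Consider tuples $k=(k_a)$ with $0\le k_a<\lambda_j$ on the $j$th block. We require them to increase along each block, strictly if $g_{ii}(1)=-1$ and weakly otherwise. There are $\prod N_j$ such tuples. Put $\varphi_k=\prod\tau_a^{\lambda_j-1-k_a}$, where $j$ is the block of $a$. Put $h_k=\prod h_a(z_a)$, where the polynomial $h_a$ agrees with $\tau_a^{k_a}$ to very high order at $c_a$ and vanishes to very high order at the other points $c_b$. Then $\rho(h_k)\in M$. Only the orderings which permute variables within blocks contribute to $I_{\varphi_{k'}}(\rho(h_k))$.

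Order monomials in the $\tau_a$ lexicographically by their vectors of degrees in the blocks. If $a$ lies in block $l$ and $b$ in block $j>l$, then $g(b,a)$ is a nonzero constant times $\tau_b^{-\beta(y_l,y_j)}(1+\mbox{higher terms})$. Within a block, $g(b,a)=g_{ii}(1)+\mbox{higher terms}$. So the integrand is a nonzero constant times
$$\prod_a\tau_a^{-1-k'_a}\Big(\sum_\pi\varepsilon(\pi)\tau^{\pi k}+\mbox{higher terms}\Big),$$
where $\pi$ permutes within blocks, and $\varepsilon$ is the sign character on blocks with $g_{ii}(1)=-1$ and is trivial on the others. Hence the matrix $(I_{\varphi_{k'}}(\rho(h_k)))$ is triangular with nonzero diagonal.
\end{proof}

By a \emph{flow} we mean an infinite sequence of distinct vertices $y_j$ with positive integer \emph{values} $m_j$ such that, for all but finitely many $j$, the value $m_j$ is at most the \emph{input} $\sum_{l<j}\beta(y_l,y_j)m_l$.

\begin{cor}\label{flow}
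If there is a flow with $\limsup m_j^{1/j}>1$, then $g$ has exponential growth.
\end{cor}

\begin{proof}
Choose $P$ so that $\lambda_j\ge m_j$ for all $j$. The assumption implies that, for some $\epsilon>0$, we have $m_j\ge\epsilon(m_1+\dots+m_j)$ for infinitely many $j$. Apply Proposition \ref{res} to $m_1,\dots,m_{j-1},\lfloor m_j/2\rfloor$. It gives dimension at least $2^{m_j}/(m_j+1)$ in a size at most $m_j/\epsilon$. Now use Lemma \ref{basis}.
\end{proof}

\section{Structure functions of subexponential growth}

In this section, $g$ is admissible. We prove that subexponential growth is equivalent to being of finite or affine type.

Call $s\in\C^{\times}$ a \emph{direction} for $i$ if $s$ is not a root of unity, $D_{ii}(s)>0$, and $D_{ii}(s^n)=0$ for $n\ge2$. The poles of $g_{ii}$ are the inverses of its zeros. So any zero of $g_{ii}$ with $|\ell(s)|$ maximal is a direction; we call it \emph{extremal}.

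\begin{lem}\label{line}
Assume that $g$ has subexponential growth, and let $s$ be a direction for $i$. Then $g_{ii}(1)=-1$, and (\ref{ct}) holds for all $j$, with $s_i=s$ and effective divisors $C_{ij}$ such that $C_{ii}$ is disjoint from $s^{\Z}$.
\end{lem}

\begin{proof}
Put $x_n=(i,s^n)$ and $\Lambda=\{x_n\mid n\in\Z\}$. If $g_{ii}(1)=1$, apply Proposition \ref{res} to $x_0,x_1$ with $m_1=m_2=m$ and $\ord_{x_0}P=1$. We get dimension at least $\binom{2m-1}{m}$ in size $2m$, which is impossible. If $D_{ii}(s)\ge2$, the values $2^n$ at $x_n$ form a flow, which is also impossible. So $g_{ii}(1)=-1$ and $D_{ii}(s)=1$.

A \emph{run} of value $m$ is a long sequence of consecutive vertices of a translate of $\Lambda$, all with value $m$. Along a run, the input equals the value. Suppose that a finite configuration, whose values are fixed multiples of $m$, turns a run of value $m$ into a run of value at least $2m$. The function $\beta$ is translation invariant, and it vanishes on vertices which are far apart with respect to $\ell$. So we can join translates of the configuration by long runs, and we obtain a flow contradicting Corollary \ref{flow}. For a vertex $y$, set
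$$\sigma_n(y)=\sum_{k\le n}\beta(x_k,y)\qquad(n\in\Z\cup\{\infty\}).$$
Note that $\sigma_\infty$ is constant on $s^{\Z}$-orbits and vanishes on $\Lambda$.

\emph{Step 1: $\sigma_\infty=0$.} Suppose first that $\sigma_\infty(i,c)\ne0$. Replacing $c$ by $c^{-1}$ if necessary, we may assume that it is positive. Then, away from its ends, a run on $\Lambda$ gives a constant positive input to the vertices of $c\Lambda$.

Suppose next that $\sigma_\infty$ vanishes in color $i$ but not in color $j$. As $|D_{ij}|=0$, there are $y=(j,c_+)$ and $y'=(j,c_-)$ with $\sigma_\infty(y)>0>\sigma_\infty(y')$. Put $c=c_+/c_-\notin s^{\Z}$. After a long run of value $m$ on $\Lambda$, list vertices $s^{kN}y$ lying beside it, with $N$ large and each with value $m$. This is allowed since $\sigma_\infty(y)\ge1$. Each of them gives $c\Lambda$ the total input $-m\sigma_\infty(y')>0$.

In both cases, the input to $c\Lambda$ along a long stretch is periodic with positive mean. Start on $c\Lambda$ at a point from which all partial sums of this input are positive, and take these partial sums as the values. They grow linearly along the stretch. If the stretch is long enough, they stay above $2m$ after the bounded disturbance at its end. We then continue with a run of value $2m$ on $c\Lambda$, a contradiction.

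\emph{Step 2: $\sigma_n(y)\le0$ for $y\notin\Lambda$.} Otherwise, we may assume after a translation that $p=\max_n\sigma_n(y)=\sigma_0(y)>0$. Take a run of value $m$ ending at $x_0$. Then list $y$ with value $pm$, and then $x_1,x_2,\dots$ with values
$$m+pm\,(p-\sigma_n(y))\ge m.$$
Since $\beta(y,x_n)=\sigma_{n-1}(y)-\sigma_n(y)$, each value equals its input. By Step 1 the values are eventually $(1+p^2)m$, a contradiction.

Finally, for $y=(j,c)\notin\Lambda$ set
\begin{equation}\label{C}
C_{ij}(c)=\sum_{k\ge0}\beta(x_k,y)=-\sigma_{-1}(y)\geq 0,
\end{equation}
and set $C_{ii}=0$ on $s^{\Z}$. These functions have finite support by Step 1, and they satisfy (\ref{ct}).
\end{proof}

Thus subexponential growth implies Cartan type. In the next two lemmas, we take the $s_i$ extremal and we assume, as we may, that $\ell(s_i)>0$.

\begin{lem}\label{imag}
If $g$ has subexponential growth and $a_{ii}\le0$, then $I=\{i\}$ and $a_{ii}=0$.
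\end{lem}

\begin{proof}
Write $s=s_i$ and $C=C_{ii}$, so that $|C|\ge2$. Let $s'$ be a point of $C$ with $\ell(s')$ minimal. We have $\ell(s')\ge-\ell_i$, since otherwise $s'$ would be a zero of $g_{ii}$, contrary to extremality. By the symmetry of $C$, it lies in $-\ell_i\le\ell\le0$, and $\ell(s')\le-\ell_i/2$. On $\{\ell<0\}$ we therefore have $D_{ii}=C-[s^{-1}]$. Hence $s'$ is a direction for $i$ unless $s'^n=s^{-1}$ for some $n\ge2$, and this forces $n=2$.

Assume that $s'$ is a direction. Lemma \ref{line} gives divisors $C'_{ij}$ and integers $a'_{ij}$ for $s'$, with $s'^{a'_{ij}}=g_{ij}(0)g_{ji}(0)=s^{a_{ij}}$. For $j\neq i$ both exponents are $\le0$, while $\ell(s')<0<\ell(s)$. So $a_{ij}=0$, and $I=\{i\}$. If $a_{ii}<0$, then $a'_{ii}>0$, that is, $|C'_{ii}|\le1$. As $s\ne s'$ is a zero of $g_{ii}$, we get $C'_{ii}=[s]$. Its symmetry gives $s'=s^{-2}$, contradicting $\ell(s')\ge-\ell_i$.

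Now assume that $s'^2=s^{-1}$. Then $\ell=-\ell_i/2$ on $C$, so $C$ lies in $s'Z$ for a finite group $Z$ of roots of unity. List the layers $\Lambda_n=\{i\}\times s'^nZ$ in increasing order of $n$, with value $m_n$ on $\Lambda_n$. The input at a vertex of $\Lambda_n$ is $|C|m_{n-1}-m_{n-2}$. If $|C|\ge3$, then $m_n=2^n$ is a flow. So $|C|=2$ and $a_{ii}=0$. By symmetry $C=[s']+[\pm s']$, and we take $Z\subset\{\pm1\}$. Constant values now form runs.

Suppose that $C_{ij}\ne0$ for some $j\ne i$. For $y=(j,c)$, (\ref{C}) gives
$$\sigma_n(y):=\sum_{k\le n}\sum_{x\in\Lambda_k}\beta(x,y)=\sum_{(i,c')\in\Lambda_n\cup\Lambda_{n-1}}C_{ij}(c/c').$$
This vanishes for large $|n|$, and we can choose $y$ with $p=\max_n\sigma_n(y)=\sigma_0(y)>0$. After a run of value $m$ ending at $\Lambda_0$, list the vertices of $Zy$ with value $pm$. They give no input to each other, as $D_{jj}(-1)=0$. For $n\geq1$, the condition on $\Lambda_n$ becomes
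$$m_n-m_{n-1}\le m_{n-1}-m_{n-2}-pm\,(\sigma_n(y)-\sigma_{n-1}(y)).$$
It is satisfied by $m_n-m_{n-1}=pm(p-\sigma_n(y))\geq 0$, which is eventually $p^2m$. Once $m_n\ge2m$ and $n$ is large, keep $m_n$ constant. This contradicts Corollary \ref{flow} as before. So $I=\{i\}$.
\end{proof}

\begin{lem}\label{real}
If $g$ has subexponential growth and $a_{ii}\in\{1,2\}$ for all $i$, then $(\ell_ia_{ij})$ is positive semidefinite.
\end{lem}

\begin{proof}
The subalgebra of $S$ generated by the $\rho(f_{i,0})$ lies in $B^{(1)}$. Apply the iterated coproduct, and keep the component in which all factors have size $1$ and degree $0$. By (\ref{cop}), this is the quantum symmetrizer of the diagonal braiding $q_{ij}=g_{ij}(0)^{-1}$. So the Nichols algebra $\mathfrak B$ of $(q_{ij})$ has subexponential growth. By (\ref{sym}) and (\ref{gii}),
$$q_{ij}q_{ji}=q_{ii}^{a'_{ij}},\qquad a'_{ij}=2a_{ij}/a_{ii}.$$
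Here $(a'_{ij})$ is a symmetrizable generalized Cartan matrix, and no $q_{ii}$ is a root of unity.

The Hilbert series $h$ of $\mathfrak B$ equals that of $U(\mathfrak n_+)$ for the Kac-Moody algebra of $(a'_{ij})$. We recall the standard argument, which uses the quantum double of $\mathfrak B$ (see \cite[Section 4]{ARS}). The Verma module of trivial highest weight has character $h$. Its quotient by the singular vector of weight $-\alpha_i$ has character $(1-e^{-\alpha_i})h$, and is integrable for the $i$th quantum $\mathfrak{sl}_2$ by the quantum Serre relations. So this character is invariant under the $i$th reflection. Next, expand the trivial character in Verma characters. The quantum Casimir operator (see \cite[6.1]{Lu}, \cite{ARS}) shows that a highest weight $-\sum n_i\alpha_i$ occurs only if $\prod q_{ij}^{n_in_j}=\prod q_{ii}^{n_i}$. Applying $\ell$, we get $\sum\ell_ia_{ij}n_in_j=\sum\ell_ia_{ii}n_i$. These are the two facts on which the proof of the denominator formula in \cite[\S10.4]{K2} rests. Hence $1/h$ is the Weyl-Kac denominator.

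If the matrix is indefinite, there is a positive root $\alpha$ with $(\alpha|\alpha)<0$, all its multiples are roots, and $\bigoplus_{k\ge1}\mathfrak g_{k\alpha}$ is a free Lie algebra \cite[Proposition 5.5, Theorem 5.6, Corollary 11.12]{K2}. It is infinite-dimensional, so it has at least two generators. Then $U(\mathfrak n_+)$ grows exponentially, a contradiction.
\end{proof}

In the other direction, we have:

\begin{prop}\label{upper}
If $g$ is of finite or affine type, then there is $N$ such that $\sum G(n)t^n$ is bounded coefficientwise by $\prod_{k\ge1}(1-t^k)^{-Nk}$.
\end{prop}

\begin{proof}
By (\ref{gii}), we may choose
$$\zeta_{ii}(x)=\frac{1-s_ix}{1-x}\,\zeta^\circ_{ii}(x),\qquad \zeta^\circ_{ii}(x)=\prod_{c\in C_{ii}}\frac{1-cx}{1+x}.$$
Put $\zeta^\circ_{ij}=\zeta_{ij}$ for $i\ne j$. The corresponding functions $g^\circ_{ij}$ have divisors $(1-[s_i])C_{ij}$. By symmetry, elements of $S$ have no poles on $z_a=z_b$ for variables of equal color. So they have no poles where the ratio of two variables of color $i$ lies in $s_i^{\Z}$. Also, $\zeta_{ii}^\circ$ is finite and nonzero on $s_i^{\Z}$.

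A \emph{string} of type $(i,k)$ is a sequence $y,s_iy,\dots,s_i^{k-1}y$ of color $i$. For a multiset $\lambda$ of types with total weight $\bn$, let $R_\lambda$ be the specialization of $R\in B^{(1)}_{\bn}$ to such strings. It is a function of one variable $y$ for each string. Let $V_\lambda$ be the space of $R_\lambda$, where $R$ is such that $R_\nu=0$ for all $\nu$ with a larger sum of squared lengths. Filtering by this sum, we get $\dim B^{(1)}_{\bn}\le\sum_\lambda\dim V_\lambda$.

Number the variables string by string, and for $R_\lambda\in V_\lambda$ put $\varphi=R_\lambda/\prod_{a<b}\zeta^\circ(a,b)$. Consider two strings, $(i,k)$ with variable $y$ and a later one $(j,l)$ with variable $y'$.

\emph{Poles.} Write $R$ as a sum over orderings $\prec$. The factor $1-s_ix$ kills every ordering which reverses two neighbors in a string. The remaining terms of $\varphi$ contain the product of the $g^\circ(a,b)$ over $a<b$ with $b\prec a$. For the variable $z_b=s_j^{v}y'$, the relevant $a$ form a terminal segment of the first string. Their product telescopes, and its divisor in $y'/y$ is $[s_j^{-v}]([s_i^m]-[s_i^k])C_{ij}$ for some $m$. So the poles are bounded by a divisor of degree $l|C_{ij}|$ which is independent of $\prec$ and $R$. Telescoping along the second string instead, using (\ref{sym}), gives a bound of degree $k|C_{ji}|$. The factors $1-x$ contribute no poles, since for $i=j$ the function $\varphi$ is regular along $y'/y\in s_i^{\Z}$.

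\emph{Zeros.} For $i=j$, there are $2\min(k,l)$ values $y'/y\in s_i^{\Z}$ at which the two strings overlap or abut without one containing the other. There they can be replaced by their union and intersection, which increases the sum of squared lengths. So $\varphi$ vanishes at these values.

Hence $\varphi$ is a fixed product of binomials and their inverses, times a Laurent polynomial $Q$. Call the degree at $\infty$ minus the order at $0$ the \emph{width}. The width of $\varphi$ in $y$ is at most $k$, by the definition of $B^{(1)}$. Since
$$2\delta_{ij}\min(k,l)-\min(l|C_{ij}|,k|C_{ji}|)=\frac{a_{ij}}{\ell_j}\min(k\ell_i,l\ell_j),$$
the width of $Q$ in $y$ is at most $p_i(k\ell_i)$, where
$$p_i(x)=\frac{3x}{\ell_i}-\sum_{(j,l)\in\lambda}\frac{a_{ij}}{\ell_j}\min(x,l\ell_j).$$
(The extra $2k$ covers the term of the string itself.)

Assume $V_\lambda\ne0$. Then $p_i\geq 0$ at $0$ and at each $k\ell_i$ with $(i,k)\in\lambda$. It is concave between these points and beyond the last one, and it is eventually increasing. So $p_i(x)\ge0$ for all $x\ge0$ and all $i$. By the Perron-Frobenius theorem, there are $u_i>0$ with $\sum_iu_ia_{ij}\ge0$ for all $j$. Then $\sum_iu_ip_i(x)\le3x\sum_iu_i/\ell_i$. So $p_i(k\ell_i)\le N_0k$, for an integer $N_0$ independent of $\lambda$.

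The elements of $V_\lambda$ are symmetric in strings of equal type. So $V_\lambda$ is a fixed rational function times a space $V$ of symmetric Laurent polynomials without common factor. Each $Q$ is then a fixed Laurent polynomial times an element of $V$. Hence the elements of $V$, and in particular a generic one, have width at most $N_0k$ in each variable of type $(i,k)$. If $(i,k)$ occurs $m_{ik}$ times in $\lambda$, we get $\dim V_\lambda\le\prod\binom{N_0k+m_{ik}}{m_{ik}}$. Summing over $\lambda$ gives the bound $\prod_{i,k}(1-t^k)^{-N_0k-1}$.
\end{proof}

The logarithms of the coefficients of $\prod(1-t^k)^{-Nk}$ are $O(n^{2/3})$. Combining Lemmas \ref{line}--\ref{real} with Proposition \ref{upper}, we obtain the main result of this section.

\begin{thm}\label{main1}
For admissible $g$, the following are equivalent:
\begin{enumerate}
\item[(a)] $g$ has subexponential growth;
\item[(b)] $\log G(n)=O(n^{2/3})$;
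\item[(c)] $g$ is of finite or affine type.
\end{enumerate}
\end{thm}

\section{Ordinary modules}

In this section, we show that the existence of an ordinary module forces subexponential growth. An ordinary module controls $S$ only in bounded degree, so we first compare different degrees. Admissibility is not needed until Theorem \ref{main2}.

Let $\Gamma\subset\C^{\times}$ be generated by the zeros and poles of the $\zeta_{ij}$. Denote by $\Omega_r$ the group of $r$th roots of unity, and let $\Omega_e$ be the torsion subgroup of $\Gamma$. Both $M_{\bn}$ and $J_{\bn}$ are modules over the ring $\mathcal O_{\bn}$ of polynomials symmetric in each color. Hence $L(P)_{\bn}=\bigoplus_\xi L(P)_\xi$, where $\xi$ runs over the points of $\mathrm{Spec}\,\mathcal O_{\bn}$, that is, over colored multisets in $\C$. Write $\xi=\sum_c\xi_c$, where $c$ runs over the $\Gamma$-orbits in $\C$, and let $\bn_c$ be the weight of $\xi_c$.

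\begin{lem}\label{fact}
There is a canonical isomorphism $L(P)_\xi\cong\bigotimes_cL(P)_{\xi_c}$, compatible with rescaling all the variables.
\end{lem}

\begin{proof}
Divide the variables into groups of weights $\bn_c$. Let $\mathcal O$ be the local ring of $\mathcal O'=\bigotimes\mathcal O_{\bn_c}$ at $(\xi_c)$. It is \'etale over $\mathcal O_{\bn}$, since the $\xi_c$ are disjoint. The product of the numerators, or of the denominators, of the $\zeta(a,b)$ between two different groups is a unit of $\mathcal O$. It suffices to prove that, as spaces of rational functions,
$$\mathcal O M_{\bn}=\mathcal O\bigotimes_cM_{\bn_c},\qquad 
\mathcal O J_{\bn}=\mathcal O\sum_c\Big(J_{\bn_c}\otimes\bigotimes_{c'\ne c}M_{\bn_{c'}}\Big).$$

The shuffle product of elements $X_c$, in any order, is the trace from $\mathcal O'$ to $\mathcal O_{\bn}$ of $\prod X_c$ times one of these units. As $\mathcal O$ is \'etale, there are $o_k\in\mathcal O$ and $o'_k\in\mathcal O'$ with $\sum o_k\mathrm{Tr}(o'_kX)=X$ for all $X$ in the fraction field of $\mathcal O'$. This proves the inclusions $\supset$; for the second one, put the factor from $J$ first.

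Conversely, let $u$ be a high power of the product of the denominators between different groups and of the variables in the groups $c\ne\{0\}$. It is a polynomial and a unit of $\mathcal O$. For $R\in M_{\bn}$, sorting the terms of the shuffle products by groups shows that $uR\in\bigotimes S_{\bn_c}$. The factors with $c\neq\{0\}$ lie in $M$ since the power is high. The factor with $c=\{0\}$ lies in $M$ since multiplication by $u$ does not lower orders at $0$. This gives the first inclusion $\subset$. Apply it to $X\in M_+$ and $Y\in M$, and sort the terms of $\sigma_P(X)*Y$ by groups. After multiplication by a power of $u$, we obtain a sum of tensors $\bigotimes_c(\sigma_P(X_c)*Y_c)$ with $X_c,Y_c\in M$ and some $X_c\in M_+$. This gives the second inclusion.
\end{proof}

Let $M_{\bn,d}$ be the part of weight $\bn$ and degree $d$. Define numbers $c_{\bn,d}$ by
$$\log\sum\dim M_{\bn,d}\,t^{\bn}v^d=\sum_{\bn\ne0,\ d\ge0}c_{\bn,d}\,t^{\bn}v^d.$$
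By Proposition \ref{slope}, $c_{\bn,d+|\bn|}=c_{\bn,d}$, and the Hilbert series $\Phi_r(t,v)$ of $B^{(r)}$ satisfies
$$\log\Phi_r=\sum_{0\le d<r|\bn|}c_{\bn,d}\,t^{\bn}v^d.$$
Put $C(n)=\max\{|c_{\bn,d}| : |\bn|\le n,\ d\ge0\}$. The following is a weak form of the independence of $d$ in the conjectural product formula of \cite{N2}.

\begin{prop}\label{comp}
If $|\bn|=n$ and $d\equiv d'\pmod e$, then $|c_{\bn,d}-c_{\bn,d'}|\le n\,C(n/2)$.
\end{prop}

\begin{proof}
Take $r=ne$ and $P_i=z^r-1$. If an orbit $c$ contains no root of $P$, then $\sigma_P$ is invertible near $\xi_c$, so $L(P)_{\xi_c}=0$ for nonempty $\xi_c$. Likewise, factors of $P$ without roots in $c$ do not affect $L(P)_{\xi_c}$. So Lemma \ref{fact} gives
$$L(z^r-1)\cong\bigotimes_{b\in\Omega_r/\Omega_e}L(z^e-b^e).$$
Each factor is isomorphic to $L(z^e-1)$ by a rescaling. Let $\omega\in\Omega_n$ have order $j$ modulo $\Omega_e$. Rescaling by $\omega$ permutes the factors in $r/(ej)$ cycles of length $j$. Taking its trace and using Lemma \ref{basis}, we obtain
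$$\Phi_r(t,\omega)=\Phi_e(t^j,\omega^j)^{r/(ej)}.$$
Compare the coefficients of $t^{\bn}$ in the logarithms:
$$\sum_{d=0}^{n-1}c_{\bn,d}\,\omega^d=\frac1{ej}\sum_{0\le d<en/j}c_{\bn/j,d}\,\omega^{jd},$$
where the right side is zero unless $j$ divides $\bn$. For $\omega\notin\Omega_e$ we have $j\geq2$, so its absolute value is at most $nC(n/2)/4$. Now apply Fourier inversion on $\Z/n\Z$. The terms with $\omega\in\Omega_e$ cancel in $c_{\bn,d}-c_{\bn,d'}$, and the assertion follows.
\end{proof}

Let $W$ be an ordinary module of level $\gamma$. Put $K^{\pm}_{\bn}=\prod_i(\psi^{\pm}_{i,0})^{n_i}$. These operators commute. Fix a common eigenvector in $W_0$, with eigenvalues $\kappa^{\pm}_{\bn}$. Call $(\bn,d)$ \emph{good} if $\kappa^+_{\bn}\gamma^{-2d}/\kappa^-_{\bn}$ is not a root of unity. This property depends only on the ray through $(\bn,d)$.

\begin{prop}\label{bound}
For each $d\ge1$, the numbers $c_{\bn,d}$ with $(\bn,d)$ good are bounded independently of $\bn$.
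\end{prop}

\begin{proof}
Choose $\theta$ with rationally independent coordinates. The algebra $M=S_{\geq0}$ does not depend on $\theta$. For $\mu>0$, the algebra $S_\mu$ is now supported on one ray. Let $b_d$ be the dimension of its part of degree $d$. By Proposition \ref{slope}, $c_{\bn,d}$ is the coefficient of $v^d$ in $\log\sum b_kv^k$, for $\mu=d/(\theta\cdot\bn)$. As $b_0=1$, it suffices to prove that on a good ray
\begin{equation}\label{rec}
b_d\le\dim W_0\sum_{k=1}^d b_{d-k}\dim W_k\qquad(d\geq1).
\end{equation}

Set $\bE_{\bn}=E_{i_1}(z_1)\cdots E_{i_n}(z_n)\prod_{a<b}\zeta(a,b)$, expanded in $|z_1|\gg\dots\gg|z_n|$. By (\ref{r4}), the matrix coefficients of $E_{i_1}(z_1)\cdots E_{i_n}(z_n)$ become Laurent polynomials after multiplication by $\prod_{a<b}p(z_b/z_a)$, and those of $\bE_{\bn}$ lie in $\V_{\bn}$. Regard $\bE=\sum\bE_{\bn}$ as a matrix on $W$ with entries in the completion of $(\V,*)$. Put $f_j(w)=\sum_k\rho(f_{j,k})w^{-k}$. Commute $F_j(w)$ through $\bE$ by (\ref{r3}), then move $\psi^+$ to the right and $\psi^-$ to the left by (\ref{r1}). We obtain
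$$\bE\cdot\big(F_j(w)-\psi_j^+(\gamma w)\otimes f_j(\gamma w)\big)=\big(F_j(w)-\psi_j^-(w/\gamma)\otimes f_j(w/\gamma)\big)\cdot\bE.$$
Let $\pi^+$ and $\pi^-$ be the homomorphisms on the free algebra $T$ which send $\sum_k f_{j,k}w^{-k}$ to the left and right brackets, respectively. Then $\bE\,\pi^+(Y)=\pi^-(Y)\,\bE$ for all $Y\in T$.

Let $Y\mapsto F_Y$ be the homomorphism with $f_{j,k}\mapsto F_{j,k}$. Write $\Delta(Y)=\sum Y'\otimes Y''$, with weights $\bn',\bn''$ and degrees $d',d''$. Take $u\in W_0$ and $u^*\in W_0^*$. Moving $\psi^+$ to the right and $\psi^-$ to the left by (\ref{r2}) produces exactly the factors in (\ref{cop}). Hence
\begin{align*}
\pi^+(Y)u&=\sum(-1)^{|\bn''|}\gamma^{-d''}F_{Y'}K^+_{\bn''}u\otimes\rho(Y''),\\
u^*\pi^-(Y)&=\sum(-1)^{|\bn'|}\gamma^{d'}u^*K^-_{\bn'}F_{Y''}\otimes\rho(Y').
\end{align*}

Now let $Y\in T_\mu$ have weight $\bn$ and degree $d\geq1$. By coassociativity we may take the $Y'$ in $T_{\ge\mu}$. So $F_{Y'}$ kills $W_0$ unless $\bn'=0$. The component of weight $\bn$ of $\langle u^*,\bE\pi^+(Y)u\rangle=\langle u^*,\pi^-(Y)\bE u\rangle$ therefore reads
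\begin{equation}\label{key}
\langle u^*,(\gamma^{-d}K^+_{\bn}-\gamma^dK^-_{\bn})u\rangle\,\rho(Y)
=\sum_{\bn''\ne0}\pm\gamma^{d'}\rho(Y')*\langle u^*K^-_{\bn'}F_{Y''},\bE_{\bn''}u\rangle.
\end{equation}
On a good ray, we can choose $u$ and $u^*$ so that the scalar on the left is nonzero.

Let $\mathcal N$ be the right ideal of $\V$ generated by the elements of $\V_{>\mu}$ of nonzero weight. By Proposition \ref{slope}, $\mathcal N\cap\V_{\le\mu}=0$, and $\rho(Y')\in\mathcal N$ whenever $Y'$ has slope $>\mu$. In the other terms of (\ref{key}), $\rho(Y')\in S_\mu$, and $(\bn'',d'')$ is the point of the ray with degree $d''\in[1,d]$. The second factor of such a term is a matrix coefficient of $\bE_{\bn''}$ between $W_0$ and $W_{d''}$. So, modulo $\mathcal N$, all the elements $\rho(Y)$ lie in one space whose dimension is at most the right side of (\ref{rec}). Since $\rho(T_\mu)=S_\mu$ embeds in $\V/\mathcal N$, (\ref{rec}) follows.
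\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main2}
Suppose that $g$ has an ordinary module of level $\gamma$, where $\gamma$ is not a root of unity. Then $g$ has subexponential growth. If $g$ is admissible, it is of finite or affine type.
\end{thm}

\begin{proof}
As $\gamma$ is not a root of unity, for each $\bn$ at most one $(\bn,d)$ fails to be good. So every class modulo $e$ contains some $d'\in[1,2e]$ with $(\bn,d')$ good. Propositions \ref{comp} and \ref{bound} give $C(n)\le C_0+nC(n/2)$ for a constant $C_0$. Hence $C(n)\le\exp(O(\log^2n))$. It follows that $\log\Phi_1(t,1)$, and so $\sum G(n)t^n$, converges for $|t|<1$. The last assertion follows from Theorem \ref{main1}.
\end{proof}

\begin{rmk}
In particular, the quantum affinization of an indefinite symmetrizable Kac-Moody algebra has no ordinary module when neither $q$ nor $\gamma$ is a root of unity.
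\end{rmk}

Finally, we complete the picture in rank one. The construction below is that of \cite{FJ}, \cite{J} and \cite{FHHSY}, written uniformly.

\begin{thm}\label{main3}
Let $g(x)$ be a rational function with $g(x)g(1/x)=1$ and $g(0)\in\C^\times$, having a zero which is not a root of unity. The following are equivalent:
\begin{enumerate}
\item[(a)] $g$ has an ordinary module at some level which is not a root of unity;
\item[(b)] $g$ has subexponential growth;
\item[(c)] $g(x)=-\prod_{c\in Q}\dfrac{x-c}{1-cx}$, where the multiset $Q$ is $\{q\}$, $\{q,q^{-2}\}$, $\{q,-q,q^{-2}\}$, or $\{q_1,q_2,q_3\}$ with $q_1q_2q_3=1$ and all $q_k\ne1$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main2} shows that (a) implies (b). If (b) holds, then by Theorem \ref{main1} $g$ has the form (\ref{gii}), with $|C|\le2$ and $C$ invariant under $c\mapsto1/(sc)$. So $C$ is empty, a fixed point, the two fixed points, or of the form $[c]+[1/(sc)]$. This is (c).

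Assume (c). Take $s\in Q$ with $|\ell(s)|$ maximal, and let $C$ be the rest of $Q$. Then $C$ is invariant under $c\mapsto1/(sc)$ and disjoint from $s^{\Z}$. Put $a=2-|C|\geq0$, choose $\gamma$ with $\gamma^2=s$, and set
$$f(x)=\frac{(1-x)(1-sx)}{\prod_{c\in C}(1-x/c)},\qquad\varphi(x)=f(x/\gamma).$$
The divisor of $\varphi$ on $\C^\times$ is invariant under inversion. So $\varphi(x)=\eta x^a\varphi(1/x)$ with $\eta=\pm1$. We have
\begin{equation}\label{gf}
g(x)=\eta\gamma^a\frac{f(x/s)}{f(x)}=\frac{f(x/s)}{x^af(1/(sx))}=\frac{x^af(1/x)}{f(x)}.
\end{equation}
Indeed, the last three expressions agree, they have the divisor of $g$, and they take the value $-1$ at $x=1$.

On $\C[p_1,p_2,\dots]$, with $\deg p_k=k$, let $X^-(z)=\exp\sum_kp_kz^k$. Let $X^+(z)$ be the translation operator with $X^+(z)X^-(w)=f(w/(sz))X^-(w)X^+(z)$. Tensor this space with the span of vectors $|n\rangle$ of degree $an(n-1)/2$, where $n\in\Z$ if $a>0$ and $n\in\Z/2\Z$ if $a=0$. The result is $\N$-graded with finite-dimensional homogeneous subspaces. Define
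\begin{align*}
E(z)(\phi\otimes|n\rangle)&=z^{an}X^-(z)X^+(z)\phi\otimes|n+1\rangle,\\
F(w)(\phi\otimes|n\rangle)&=\eta^nw^{a(1-n)}X^-(\gamma w)^{-1}X^+(w/\gamma)^{-1}\phi\otimes|n-1\rangle.
\end{align*}
Put $x=w/z$. On $|n\rangle$, the products $E(z)F(w)$ and $F(w)E(z)$ are the same normally ordered operator, multiplied by the expansions of $\eta^nx^{a(1-n)}/\varphi(x)$ at $0$ and at $\infty$, respectively. The only poles of this function in $\C^{\times}$ are simple poles at $\gamma^{\pm1}$. Hence (\ref{r3}) holds, where $\psi^+(z)$ and $\psi^-(z)$ act on $|n\rangle$ as nonzero constant multiples of
$$(\eta\gamma^a)^nX^+(z)X^+(z/s)^{-1}\quad\mbox{and}\quad(\eta\gamma^{-a})^nX^-(z)X^-(sz)^{-1}.$$
The contractions of $E(z)E(w)$ and $F(z)F(w)$ are $f(x/s)$ and $f(x)$. So (\ref{r4}) and (\ref{r5}) follow from the last two expressions in (\ref{gf}). The relations (\ref{r1}), (\ref{r2}) and (\ref{r6}) follow from the first expression together with $g(x)g(1/x)=1$. This proves (a).
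\end{proof}

\end{document}
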